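\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Gp}{\Gamma_{pl}}
\newcommand{\Dn}{\partial_\nu}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf\underline{Step #1} #2:}}

\title{Nonlinear Acoustics -- Structure Interaction without Plate Damping:\\ Finite Energy Solutions and the Inviscid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Westervelt equation on a bounded Lipschitz domain in $\mathbb R^3$, coupled to a hinged plate on one part of the boundary, with inhomogeneous Dirichlet, Neumann and absorbing conditions on the rest. For positive sound diffusivity $b$ we prove local well-posedness for large data of finite energy. For data of size $O(b)$ we prove global existence and exponential decay, even if the plate has no damping of its own. For data with one more derivative, the existence time is independent of both damping parameters. This yields well-posedness for $b=0$ and the inviscid limit. A counterexample shows that the finite energy theory cannot be made uniform in $b$.
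\end{abstract}

\section{Introduction}
This paper concerns high intensity sound in a cavity with an elastic wall. We ask how much dissipation and how much regularity are needed for the coupled motion to be well posed and stable.

The pressure obeys the Westervelt equation \cite{Westervelt}. On smooth domains, global solutions of this equation for small data are constructed in, e.g., \cite{KL,MW,SW}, and under smallness of first derivatives only in \cite{BW}. Rough domains with homogeneous mixed boundary conditions are treated in \cite{DRT}. For the inviscid equation and the limit of vanishing sound diffusivity under Dirichlet conditions we refer to \cite{DGS,KN}.

The coupling to a plate was first analyzed by Kaltenbacher and Tuffaha \cite{KT}. Their main result \cite[Theorem~4.4]{KT} gives local and global solutions when the sound diffusivity $b$ and the plate damping $\beta$ are positive and the energies of both the solution and its time derivative are initially small. If there is a Dirichlet boundary, they exclude absorbing conditions and impose the geometric hypotheses of \cite{Plum}. They raise the question of estimates uniform in $\beta$, and regard the limit $b\to0$ as out of reach. Their later paper \cite{KT2} on optimal control omits the plate damping, but works on a finite time horizon, with $b>0$ and without Dirichlet boundary.

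We treat the same model on any Lipschitz domain, with any combination of the boundary conditions, and obtain the following.
\begin{itemize}
\item For $b>0$ the problem is locally well posed for nondegenerate data of finite energy and of any size (Theorem~\ref{th:loc}). This is one time derivative less than in \cite{KT}.
\item Small data give global solutions with exponential decay, uniformly in $\beta\geq0$ (Theorem~\ref{th:glob}). The admissible size of the initial data and the decay rate are both proportional to $b$. This holds for plate damping of order at most four, which is the full range in which such decay is possible. A completely closed cavity requires one further scalar condition, which is also necessary.
\item For data at the regularity level of \cite{KT}, again of any size, the existence time is uniform in $b,\beta\geq0$. The undamped problem is well posed, and its solutions are the limits of the damped ones (Theorem~\ref{th:inv}).
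\item At the finite energy level, neither the local bounds nor the smallness threshold can be uniform in $b$ (Proposition~\ref{pr:ill}). We do not determine the optimal order of the threshold.
\end{itemize}

The main difficulty is that the acoustic dissipation controls the time derivative of the plate unknown directly only in $H^{-1/2}$, whereas the energy contains its $L^2$ norm. We close this gap with an approximate extension operator (Lemma~\ref{le:M}) that needs no elliptic regularity. Multipliers that transfer dissipation to an undamped plate are familiar from thermoelasticity \cite{AL} and from viscous fluid--plate interaction \cite{CR,Ch}. Our basic energy identity comes from the choice of test functions in \cite{KT}. Pointwise bounds are obtained by Stampacchia's method \cite{St}; related bounds are used in \cite{DRT,KT2}. As in \cite{DGS,KN}, the inviscid theory rests on higher order energies, but here only time derivatives are taken. The counterexample follows an idea of Lindblad \cite{Li}.

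Section~\ref{s:model} describes the model and Section~\ref{s:lin} treats the linear problem. Section~\ref{s:nl} contains the local and global theory, Section~\ref{s:inv} the vanishing damping results, and Section~\ref{s:nec} the counterexamples. Open questions are listed in Section~\ref{s:out}.

\subsection{Notation}
We write $\nr\cdot$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product on $\Omega$, or on the plate for functions defined there. The subscripts $a$ and $pl$ indicate $\Gamma_a$ and $\Gp$. Further, $\nr\cdot_\infty$ is the norm of $L^\infty(\Omega)$, $\bar u$ is the mean of $u$ over $\Omega$, and $L^2_tX=L^2(0,T;X)$, and similarly for other spaces. We fix $r\in(2,4)$ and an arbitrary upper bound $b_0$ for $b$ and $\beta$. Unless stated otherwise, constants, including those implied by $\lesssim$ and $\approx$, depend only on the geometry and on $r,b_0,c,k,\rho,\delta,\kappa,\gamma$. In particular they do not depend on $b$ or $\beta$.

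\section{Model}\label{s:model}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Its boundary is the disjoint union of a nonempty relatively open set $\Gp$, a closed set $\Gamma_D$, and measurable sets $\Gamma_a$, $\Gamma_N$. Each part is empty or has positive measure. We call the cavity \emph{closed} if $\Gamma_a=\Gamma_D=\emptyset$.

Put $\Gamma'=\partial\Omega\setminus\Gamma_D$ and $H^1_D=\{\phi\in H^1(\Omega):\phi=0\text{ a.e. on }\Gamma_D\}$. For $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$, the statement $\Dn u=g\in L^2(\Gamma')$ means that
\begin{equation}\label{green}
(\nabla u,\nabla\phi)+(\Delta u,\phi)=\int_{\Gamma'}g\phi\,dS\qquad\text{for all }\phi\in H^1_D .
\end{equation}
Let $L$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $(\nabla\cdot,\nabla\cdot)$ on $H^1_D$. Let $A$ be the negative Dirichlet Laplace--Beltrami operator on $\Gp$. Its form domain $H^1_0(\Gp)$ is the closure in $H^1(\partial\Omega)$ of the Lipschitz functions compactly supported in $\Gp$. Thus $A$ has compact resolvent and $D(A)\subset L^4(\Gp)$. As in \cite{KT}, we assume that $A$ is positive definite. This holds unless $\Gp$ covers almost all of a component of $\partial\Omega$.

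The displacement $w$ of the hinged plate satisfies $\rho w_{tt}+\delta A^2w+\beta A^\gamma w_t=\kappa p+h$. Following \cite{KT}, we use the acceleration $v=w_{tt}$ as the unknown and set $\tilde h=h_{tt}$. The system is
\begin{equation}\label{sys}
\begin{aligned}
(1-2kp)p_{tt}-c^2\Delta p-b\Delta p_t&=2kp_t^2&&\text{in }\Omega,\\
p_t+c\Dn p=a\ \text{ on }\Gamma_a,\qquad p=g_D\ \text{ on }\Gamma_D,\qquad \Dn p&=g_N&&\text{on }\Gamma_N,\\
\Dn p=-\rho v,\qquad \rho v_{tt}+\delta A^2v+\beta A^\gamma v_t&=\kappa p_{tt}+\tilde h&&\text{on }\Gp,\\
(p,p_t,v,v_t)(0)&=(p_0,p_1,v_0,v_1).
\end{aligned}
\end{equation}
Here $c,\rho,\delta,\kappa>0$, $k\in\mathbb R$, $\gamma\geq0$ and $b,\beta\in[0,b_0]$. Given compatible initial values, $w$ is recovered by integrating twice in time.

\section{Linearized Model}\label{s:lin}
\subsection{Reformulation and Auxiliary Results}
Let $\ell(t)\in H^1(\Omega)$ solve
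\[
\ell-\Delta\ell=0\text{ in }\Omega,\qquad \ell=g_D\text{ on }\Gamma_D,\qquad \Dn\ell=g_N1_{\Gamma_N}\text{ on }\Gamma'.
\]
In terms of $y=p-\ell$, the system \eqref{sys} reads
\begin{equation}\label{LP}
\begin{aligned}
\alpha y_{tt}-c^2\Delta y-b\Delta y_t&=F&&\text{in }\Omega,\\
y_t+c\Dn y&=\sa&&\text{on }\Gamma_a,\\
(\rho v_t-\kappa y_t)_t+\delta A^2v+\beta A^\gamma v_t&=\sh&&\text{on }\Gp,
\end{aligned}
\end{equation}
together with $y=0$ on $\Gamma_D$, $\Dn y=0$ on $\Gamma_N$ and $\Dn y=-\rho v$ on $\Gp$, where
\begin{equation}\label{F0}
\alpha=1-2kp,\qquad F=F_0:=2kp_t^2-\alpha\ell_{tt}+c^2\ell+b\ell_t,\qquad \sa=a-\ell_t,\qquad \sh=\tilde h+\kappa\ell_{tt}.
\end{equation}
In this section we regard $F\in L^2_tL^2$, $\sa\in H^1_tL^2$, $\sh\in L^2_tL^2$ and a measurable coefficient $\alpha$ with $\Theta^{-1}\leq\alpha\leq\Theta$ as given.

The first lemma is classical in nature and is proved in the appendix.
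\begin{Lemma}\label{le:inf}
Let $u\in H^1(\Omega)$ satisfy $\Delta u\in L^2(\Omega)$ and $\Dn u\in L^r(\Gamma')$. Then
\begin{equation}\label{inf}
\nr u_\infty\leq\nr u_{L^\infty(\Gamma_D)}+C\bigl(\nr{u-\Delta u}+\nr{\Dn u}_{L^r(\Gamma')}\bigr).
\end{equation}
If $u\in H^1_D$, then $\nr{u-\bar u}_\infty\lesssim\nr{\Delta u}+\nr{\Dn u}_{L^r(\Gamma')}$, and for $\Gamma_D\neq\emptyset$ the same bound holds for $\nr u_\infty$.
\end{Lemma}

To transfer dissipation to the plate, we would like to extend functions from $D(A)$ to $D(L)$. An approximate extension suffices. Functions on $\Gp$ are extended by zero to $\partial\Omega$.
\begin{Lemma}\label{le:M}
There is a linear map $M:D(A)\to D(L)$ such that
\[
\nr{M\psi}\lesssim\nr\psi,\qquad \nr{LM\psi}\lesssim\nr{A\psi},\qquad \nr{\tr M\psi-\psi}_{L^2(\partial\Omega)}\leq\tfrac12\nr\psi .
\]
\end{Lemma}
\begin{proof}
Let $(\chi_i)$ be a Lipschitz partition of unity on $\partial\Omega$, subordinate to charts in which $\Omega=\{x_3>g(x')\}$. Fix a smooth cutoff $\vartheta$ with small support and $\vartheta(0)=1$. For $\lambda\geq1$ and $\psi\in H^1_0(\Gp)$, let $B_\lambda\psi$ be the sum over the charts of $(\chi_i\psi)(x',g(x'))\,\vartheta(\lambda(x_3-g(x')))$. Then $B_\lambda\psi\in H^1_D$ has trace $\psi$, and
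\[
\lambda\nr{B_\lambda\psi}+\nr{\nabla B_\lambda\psi}\lesssim\lambda^{1/2}\nr\psi+\lambda^{-1/2}\nr{A^{1/2}\psi}.
\]
Write $\psi=\sum_{j\geq0}\psi_j$, where $\psi_j$ is the spectral projection for $A$ onto $[4^{j-1},4^j)$ if $j\geq1$, and onto $(0,1)$ if $j=0$. The functions $\Psi_j=B_{2^j}\psi_j$ satisfy $\nr{\Psi_j}\lesssim2^{-j/2}\nr{\psi_j}$ and $\nr{\nabla\Psi_j}\lesssim2^{j/2}\nr{\psi_j}$. With $K\geq1$ to be chosen, set
\[
\Lambda_j=K2^{5j/4},\qquad M_j\psi=(1+\Lambda_j^{-2}L)^{-1}\Psi_j .
\]
Since $\nr{L^{1/2}\Psi_j}=\nr{\nabla\Psi_j}$ and $\nr{\psi_j}\lesssim4^{-j}\nr{A\psi}$, the spectral theorem gives
\begin{gather*}
\nr{M_j\psi}\lesssim2^{-j/2}\nr\psi,\qquad \nr{LM_j\psi}\leq\Lambda_j\nr{\nabla\Psi_j}\lesssim K2^{-j/4}\nr{A\psi},\\
\Lambda_j\nr{M_j\psi-\Psi_j}+\nr{\nabla(M_j\psi-\Psi_j)}\leq2\nr{\nabla\Psi_j}.
\end{gather*}
By the last line and the trace inequality $\nr\phi_{L^2(\partial\Omega)}^2\lesssim\nr\phi\nr\phi_{H^1}$,
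\[
\nr{\tr M_j\psi-\psi_j}_{L^2(\partial\Omega)}\lesssim\Lambda_j^{-1/2}\nr{\nabla\Psi_j}\lesssim K^{-1/2}2^{-j/8}\nr\psi .
\]
All these bounds are summable in $j$. We take $M=\sum_jM_j$ with $K$ large.
\end{proof}
We extend $M$ and $\tr M$ to $L^2(\Gp)$ by continuity.

\subsection{Weak Formulation and Energy Identity}
Let $\mathcal H=H^1_D\times L^2(\Gp)$ and
\[
\mathcal V=\{(\phi,\psi)\in H^1_D\times D(A):\ \Delta\phi\in L^2(\Omega),\ \Dn\phi\in L^2(\Gamma'),\ \Dn\phi=-\rho\psi\text{ on }\Gp,\ \Dn\phi=0\text{ on }\Gamma_N\}.
\]
By the Lax--Milgram theorem, $(\phi,\psi)\mapsto(\phi-\Delta\phi,\Dn\phi|_{\Gamma_a},\psi)$ identifies $\mathcal V$ with $L^2(\Omega)\times L^2(\Gamma_a)\times D(A)$. The space $\mathcal V$ is dense in $\mathcal H$, because it contains $D(L)\times\{0\}$ and projects onto $D(A)$. We define the energy, the full norm and the dissipation by
\begin{align*}
E[y,v]&=\nr{\nabla y_t}^2+\nr{\Delta y}^2+\nr{v_t}^2+\nr{Av}^2,\\
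N[y,v]^2&=E[y,v]+\nr y_{H^1}^2+\nr{y_t}^2,\\
\cD[y,v]^2&=\nr{\Delta y_t}^2+\nr{\Dn y_t}_a^2+\beta\nr{A^{\gamma/2}v_t}^2 .
\end{align*}
The solution space $X_T$ consists of all $(y,v)\in C([0,T];\mathcal V)\cap C^1([0,T];\mathcal H)$ for which
\[
\nr{(y,v)}_{X_T}^2=\sup_{[0,T]}N^2+\int_0^T\bigl(\nr{y_{tt}}^2+\cD^2\bigr)\,dt<\infty .
\]
The plate equation in \eqref{LP} is understood after testing with the eigenfunctions of $A$, as distributions in time. Initial values are required to satisfy
\begin{equation}\label{init}
(y_0,v_0)\in\mathcal V,\qquad(y_1,v_1)\in\mathcal H,\qquad y_1+c\Dn y_0=\sa(0)\text{ on }\Gamma_a .
\end{equation}

\begin{Lemma}\label{le:id}
Let $(y,v)\in L^\infty_t\mathcal V\cap W^{1,\infty}_t\mathcal H$, with $\nr{y_{tt}},\cD\in L^2(0,T)$, satisfy the last two equations of \eqref{LP}. Then $(y,v)\in X_T$. The function $\mathcal K=\frac12\nr{\nabla y_t}^2+\frac{\rho}{2\kappa}(\rho\nr{v_t}^2+\delta\nr{Av}^2)$ is absolutely continuous, and
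\begin{equation}\label{id}
\mathcal K'+(y_{tt},\Delta y_t)+c\nr{\Dn y_t}_a^2+\tfrac{\rho\beta}\kappa\nr{A^{\gamma/2}v_t}^2=(\sa_t,\Dn y_t)_a+\tfrac\rho\kappa(\sh,v_t).
\end{equation}
\end{Lemma}
\begin{proof}
The assumed relations have constant coefficients, so they are preserved by mollification in time. For functions smooth in time, \eqref{green} gives
\[
(\nabla y_t,\nabla y_{tt})+(\Delta y_t,y_{tt})=-\rho(v_t,y_{tt})_{pl}+(\Dn y_t,\sa_t-c\Dn y_t)_a .
\]
Testing the plate equation with $\frac\rho\kappa v_t$ and adding yields \eqref{id}. As the mollification is removed, $\mathcal K$ and all terms of \eqref{id} other than $\mathcal K'$ converge in $L^1$; near $0$ and $T$ we use one-sided mollifiers. For the difference of two mollifications, both $\mathcal K$ and $\mathcal K'$ therefore tend to zero in $L^1$, so $\mathcal K\to0$ uniformly. Hence $\nabla y_t$, $v_t$ and $Av$ are continuous in $L^2$. The functions $y_t$, $\Delta y$ and $\Dn y|_{\Gamma_a}$ are continuous because they lie in $H^1_tL^2$.
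\end{proof}

We also need two pointwise bounds. Let $(y,v)\in X_T$ satisfy the second equation of \eqref{LP}, with $\sa\in C_tL^r$. Since $H^1(\Omega)$ has traces in $L^4(\partial\Omega)$, \eqref{inf} gives
\begin{equation}\label{sup}
\nr{y(t)}_\infty\lesssim N(t)+\nr{\sa(t)}_{L^r}.
\end{equation}
Moreover, for $t\leq T\leq1$ and $\theta=\frac2r-\frac12\in(0,\frac12)$,
\begin{equation}\label{osc}
\nr{y(t)-y(0)}_\infty\lesssim T^\theta\bigl(\nr{(y,v)}_{X_T}+\nr{\sa_t}_{L^2_tL^2}\bigr)+\nr{\sa(t)-\sa(0)}_{L^r}.
\end{equation}
Indeed, the increments of $y-\Delta y$, of $v$ and of $y_t|_{\Gamma_a}=\sa-c\Dn y$ are bounded in $L^2$ by $CT^{1/2}$ times the bracket. The last two are also bounded in $L^4$ by $C\nr{(y,v)}_{X_T}$. Interpolating and applying \eqref{inf} gives \eqref{osc}.

\subsection{Well-Posedness and Energy Estimates}
\begin{Proposition}\label{pr:lin}
Let $b>0$ and $T\leq1$. For initial values as in \eqref{init}, problem \eqref{LP} has a unique solution in $X_T$, and
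\begin{equation}\label{linest}
\nr{(y,v)}_{X_T}\leq C(b,\Theta)\bigl(N(0)+\nr F_{L^2_tL^2}+\nr{\sa_t}_{L^2_tL^2}+\nr\sh_{L^2_tL^2}\bigr).
\end{equation}
\end{Proposition}
\begin{proof}
\step{1}{Galerkin approximation} Under the identification above, let $\mathcal V_n\subset\mathcal V$ be the product of the spans of the first $n$ elements of orthonormal bases of $L^2(\Omega)$ and $L^2(\Gamma_a)$ and of an eigenbasis of $A$. Write $Z=\alpha^{-1}(c^2\Delta y+b\Delta y_t+F)$. We seek $(y,v)(t)\in\mathcal V_n$ such that, for all $(\phi,\psi)\in\mathcal V_n$,
\begin{equation}\label{gal}
(y_{tt},\phi)_{H^1}-(Z,\phi-\Delta\phi)+(c\Dn y_t-\sa_t,\Dn\phi)_a+\tfrac\rho\kappa(\rho v_{tt}+\delta A^2v+\beta A^\gamma v_t-\sh,\psi)=0 .
\end{equation}
The initial values are chosen to converge to $(y_0,v_0)$ in $\mathcal V$ and to $(y_1,v_1)$ in $\mathcal H$. This is a linear system of ODEs with bounded coefficients and a constant positive definite mass matrix, so it has a solution in $H^2(0,T;\mathcal V_n)$.

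\step{2}{energy estimate} Testing with $(y_t,v_t)$ gives the sum of \eqref{id} and $\frac12\frac d{dt}\nr{y_t}^2=(y_{tt},y_t)$, with $y_{tt}$ replaced by $Z$ in the two inner products. We have
\[
(Z,\Delta y_t-y_t)\geq\tfrac b{2\Theta}\nr{\Delta y_t}^2-C(N^2+\nr F^2),\qquad
\tfrac d{dt}(\nr y_{H^1}^2+\nr{\Delta y}^2)\leq\tfrac b{4\Theta}\nr{\Delta y_t}^2+CN^2,
\]
with $C=C(b,\Theta)$. Gronwall's inequality gives \eqref{linest} with $Z$ in place of $y_{tt}$. By Lemma~\ref{le:id}, the same computation applies to every solution in $X_T$. This proves \eqref{linest} and uniqueness.

\step{3}{weak limits} We integrate \eqref{gal} over $(0,t)$ and pass to a weak-$*$ limit. By \eqref{green},
\[
(y_t-y_1,\phi)_{H^1}=(y_t-y_1,\phi-\Delta\phi)+(y_t-y_1,\Dn\phi)_a-\rho(y_t-y_1,\psi)_{pl}.
\]
The three components $\phi-\Delta\phi$, $\Dn\phi|_{\Gamma_a}$ and $\psi$ can be varied independently. We obtain $y_t=y_1+\int_0^tZ\,ds$ in $\Omega$, the absorbing condition (using \eqref{init}), and the plate equation integrated from the prescribed initial values. Lemma~\ref{le:id} shows that the limit belongs to $X_T$.
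\end{proof}

The next estimate is uniform down to $b=0$.
\begin{Proposition}\label{pr:unif}
Let $b\geq0$ and let $(y,v)\in X_T$ solve \eqref{LP}. Suppose that $\alpha_t$ is bounded and $F=F^\sharp+F^\flat$ with $F^\sharp\in W^{1,1}_tL^2$. Then there is an absolutely continuous function $H\approx N^2+\nr{F^\sharp}^2$ such that
\[
H'+\tfrac b{2\Theta}\nr{\Delta y_t}^2\lesssim(1+\nr{\alpha_t}_\infty)H+\nr{F^\sharp_t}H^{1/2}+\nr{F^\flat}\bigl(\nr{\Delta y_t}+H^{1/2}\bigr)+\nr{\sa_t}_a^2+|(\sh,v_t)|.
\]
The constants depend on $\Theta$, but not on $b$, $\beta$ or $T$.
\end{Proposition}
\begin{proof}
Put $\sigma=c^2\Delta y+F^\sharp$. Then $y_{tt}=\alpha^{-1}(\sigma+b\Delta y_t+F^\flat)$ and $c^2\Delta y_t=\sigma_t-F^\sharp_t$. Hence
\[
(y_{tt},\Delta y_t)=\frac1{2c^2}\frac d{dt}\nr{\alpha^{-1/2}\sigma}^2+b\nr{\alpha^{-1/2}\Delta y_t}^2+\frac1{c^2}\Bigl(\frac\sigma\alpha,\frac{\alpha_t\sigma}{2\alpha}-F^\sharp_t\Bigr)+\Bigl(\frac{F^\flat}\alpha,\Delta y_t\Bigr).
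\]
Take $H=\mathcal K+\frac12\bigl(c^{-2}\nr{\alpha^{-1/2}\sigma}^2+\nr y_{H^1}^2+\nr{y_t}^2+\nr{F^\sharp}^2\bigr)$. The claim follows from \eqref{id}, the bound $|(y_t,y_{tt})|\lesssim H^{1/2}(H^{1/2}+b\nr{\Delta y_t}+\nr{F^\flat})$, and Young's inequality.
\end{proof}

We now show that the acoustic dissipation alone stabilizes the whole system.
\begin{Proposition}\label{pr:dec}
Let $\gamma\in[0,2]$. There are $\varepsilon_0,\omega>0$ with the following property. Let $b>0$ and let $(y,v)\in X_T$ solve \eqref{LP}, where $\frac12\leq\alpha\leq\frac32$, the spatial mean $\bar\alpha$ is Lipschitz in time, and $\nr{\alpha-\bar\alpha}_\infty+|\bar\alpha'|\leq\varepsilon_0b$. Then there is an absolutely continuous function $\cL\approx E$ such that
\begin{equation}\label{lyap}
\cL'+\omega b\cL\lesssim b^{-1}\bigl(\nr F^2+\nr{\sa_t}_a^2+\nr\sh^2\bigr).
\end{equation}
\end{Proposition}
\begin{proof}
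We abbreviate $e=E^{1/2}$, $S=\nr F+\nr{\sa_t}_a+\nr\sh+\varepsilon_0be$ and $Y=\cD+S$. Positive constants $c_i$, $C_i$ are independent of $b$, $\beta$ and $\varepsilon_0\leq1$.

\step{1}{dissipation} The first equation of \eqref{LP} reads
\begin{equation}\label{ytt}
y_{tt}=c^2\bar\alpha^{-1}\Delta y+b\alpha^{-1}\Delta y_t+O(S)\quad\text{in }L^2(\Omega).
\end{equation}
By \eqref{id}, the function $\mathcal E=\mathcal K+\frac{c^2}{2\bar\alpha}\nr{\Delta y}^2\approx e^2$ satisfies
\begin{equation}\label{diss}
\mathcal E'+c_0b\,\cD^2\lesssim S(\cD+e).
\end{equation}

\step{2}{removal of constants} Let $z=y_t-m(t)$. Here $m=0$ if $\Gamma_D\neq\emptyset$, $m$ is the mean of $y_t$ over $\Gamma_a$ if $\Gamma_D=\emptyset\neq\Gamma_a$, and $m$ is the mean of $y_t$ over $\Omega$ if the cavity is closed. Poincar\'e's inequality and \eqref{green} with $u=y_t$, $\phi=z$ give
\begin{equation}\label{z}
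\nr z_{H^1}\approx\nr{\nabla y_t}\lesssim\nr{v_t}+\cD .
\end{equation}
Let $\Pi u=u-\bar u$ if the cavity is closed, and $\Pi u=u$ otherwise. We claim that
\begin{equation}\label{zt}
z_t=c^2\bar\alpha^{-1}\Pi\Delta y+O(Y)\quad\text{in }L^2(\Omega),\qquad
\Bigl|m'\Bigl(\int_\Omega\Delta y+\rho\int_{\Gp}v\Bigr)\Bigr|\lesssim Ye .
\end{equation}
If the cavity is not closed, then $|m'|\lesssim Y$, since either $m=0$ or $m'$ is the mean of $\sa_t-c\Dn y_t$ over $\Gamma_a$. If it is closed, then $z_t=\Pi y_{tt}$, and the bracket in \eqref{zt} vanishes by \eqref{green}. In both cases \eqref{zt} follows from \eqref{ytt}.

\step{3}{multipliers} With $M$ from Lemma~\ref{le:M}, define
\[
\Phi_1=(z,LMv),\qquad\Phi_2=-(z,\Delta y),\qquad\Phi_3=\Phi_2+\tfrac\rho\kappa(\rho v_t-\kappa z,v)_{pl}.
\]
Each is $O(e^2)$. The following formulas for their derivatives are justified by mollification, as in Lemma~\ref{le:id}. By \eqref{green},
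\[
\Phi_1'=(z_t,LMv)-(\Delta y_t,Mv_t)-\rho(v_t,\tr Mv_t)_{pl}+(\Dn y_t,\tr Mv_t)_a .
\]
Lemma~\ref{le:M} and \eqref{zt} give
\begin{equation}\label{P12}
\Phi_1'\leq-\tfrac\rho2\nr{v_t}^2+C\nr{\Pi\Delta y}e+CYe,\qquad
\Phi_2'=-(z_t,\Delta y)-(z,\Delta y_t)\leq-\tfrac{2c^2}3\nr{\Pi\Delta y}^2+CYe .
\end{equation}
The plate equation gives
\begin{align*}
\Phi_3'={}&-(y_{tt},\Delta y)-(z,\Delta y_t)+m'\Bigl(\int_\Omega\Delta y+\rho\int_{\Gp}v\Bigr)\\
&+\tfrac\rho\kappa\Bigl[(\rho v_t-\kappa z,v_t)_{pl}-\delta\nr{Av}^2-\beta(A^{\gamma/2}v_t,A^{\gamma/2}v)+(\sh,v)\Bigr].
\end{align*}
Since $\gamma\leq2$, the term containing $\beta$ is $O(\cD e)$. By \eqref{ytt} and \eqref{zt},
\[
\Phi_3'\leq-c_1(\nr{\Delta y}^2+\nr{Av}^2)+C\nr{v_t}e+CYe .
\]

\step{4}{conclusion} By \eqref{z}, $e^2\lesssim\nr{\Delta y}^2+\nr{Av}^2+\nr{v_t}^2+\cD^2$. Hence $\Phi_3'\leq-c_2e^2+C_1\nr{v_t}^2+CY^2$. With $K_1=2C_1/\rho$, \eqref{P12} yields
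\[
(\Phi_3+K_1\Phi_1)'\leq-\tfrac{c_2}2e^2+C_2\nr{\Pi\Delta y}^2+CY^2 .
\]
With $K_2=3C_2/(2c^2)$, the function $\Phi=\Phi_3+K_1\Phi_1+K_2\Phi_2$ therefore satisfies $\Phi'\leq-\frac{c_2}4e^2+CY^2$. Set $\cL=\mathcal E+\eta b\Phi$, where $\eta>0$ is small and independent of $b$. Then $\cL\approx e^2$, and \eqref{diss} gives
\[
\cL'+c_3b(e^2+\cD^2)\lesssim S(\cD+e)+bS^2 .
\]
Young's inequality gives $\cL'+\frac{c_3}2be^2\lesssim b^{-1}S^2$. The contribution $\varepsilon_0^2be^2$ on the right is absorbed when $\varepsilon_0$ is small.
\end{proof}

\section{Local and Global Solutions of the Nonlinear Model}\label{s:nl}
Put $y_j=p_j-\partial_t^j\ell(0)$. We call the data \emph{admissible} if \eqref{init} holds, $\operatorname{ess\,inf}(1-2kp_0)>0$, and, on every bounded time interval,
\begin{equation}\label{forc}
\ell\in H^2_tH^1\cap C_tL^\infty,\qquad a\in H^1_tL^2\cap C_tL^r,\qquad\tilde h\in L^2_tL^2 .
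\end{equation}
By \eqref{inf}, the condition on $\ell$ holds if $g_D\in H^2_tH^{1/2}\cap C_tL^\infty$ and $g_N\in H^2_t(H^1_D)^\star\cap C_tL^r$. The condition $a\in C_tL^r$, which serves to keep $p$ bounded, is the only one without a counterpart in \cite{KT}.

Admissible data are called \emph{strong} if, in addition, $\ell\in H^4_tH^1$ and \eqref{init}, \eqref{forc} also hold for the forcing $(\ell_t,a_t,\tilde h_t)$ and the initial values $(p_1,p_2,v_1,v_2)$, where
\[
p_2=\frac{c^2\Delta p_0+b\Delta p_1+2kp_1^2}{1-2kp_0},\qquad\rho v_2=\kappa p_2+\tilde h(0)-\delta A^2v_0-\beta A^\gamma v_1 .
\]
An \emph{energy solution} on $[0,T]$ is a solution of \eqref{LP}, \eqref{F0} in $X_T$ with $\operatorname{ess\,inf}\alpha>0$. It is a \emph{strong solution} if also $N_1:=N[y_t,v_t]\in L^\infty(0,T)$ and $y_{ttt}\in L^2_tL^2$.

\begin{Theorem}\label{th:loc}
Let $b>0$, $\beta\geq0$ and $\gamma\geq0$. For all admissible data, \eqref{sys} has a unique energy solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then
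\[
N(t)+\nr{(1-2kp(t))^{-1}}_\infty\to\infty\qquad\text{as }t\uparrow T_{\max}.
\]
For short times, the solution depends locally Lipschitz continuously on the initial values, as a map from $\mathcal V\times\mathcal H$ to $X_T$. If the data are strong, then $(y_t,v_t)\in X_T$ for every $T<T_{\max}$.
\end{Theorem}
\begin{proof}
In this proof, constants may depend on $b$ and on the data.
\step{1}{invariance} Choose $\Theta$ with $2/\Theta\leq1-2kp_0\leq\Theta/2$. Let $W$ be the set of $(y,v)\in X_T$ that have norm at most $R$, take the given initial values, and satisfy the absorbing condition. It is complete, and it is nonempty for large $R$ by Proposition~\ref{pr:lin}. For $(y,v)\in W$ define $\alpha$ and $F_0$ by \eqref{F0}. By \eqref{osc} and \eqref{forc}, we have $\Theta^{-1}\leq\alpha\leq\Theta$ if $T$ is small in terms of $R$. Since $H^1\subset L^4$,
\[
\nr{F_0}_{L^2_tL^2}\leq C(1+T^{1/2}R^2),
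\]
with $C$ independent of $R$. Let $\Lambda(y,v)$ be the solution of \eqref{LP} with these $\alpha$ and $F_0$. By \eqref{linest}, $\Lambda$ maps $W$ into itself if we choose first $R$ large and then $T$ small.

\step{2}{contraction} Take $(y^i,v^i)\in W$, $i=1,2$, with difference $(\hat y,\hat v)$, and let $z^i$ be the first component of $\Lambda(y^i,v^i)$. The difference of the images solves \eqref{LP} with coefficient $\alpha^1$, vanishing initial and boundary data, and $F=F_0^1-F_0^2+2k\hat yz^2_{tt}$. By \eqref{osc},
\[
\nr F_{L^2_tL^2}\leq C_R\bigl(T^{1/2}\nr{\hat y_t}_{L^\infty_tH^1}+\nr{\hat y}_{L^\infty_tL^\infty}\bigr)\leq C_RT^\theta\nr{(\hat y,\hat v)}_{X_T}.
\]
So $\Lambda$ is a contraction for small $T$. For any two solutions with the same forcing, the same computation and \eqref{sup} give
\[
\nr{(\hat y,\hat v)}_{X_T}\leq CN[\hat y,\hat v](0)+CT^\theta\nr{(\hat y,\hat v)}_{X_T}.
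\]
This proves uniqueness and Lipschitz dependence. The time $T$ depends on the initial values only through bounds for $N$ and $\nr{1/\alpha}_\infty$, and it is uniform for starting times in a bounded set. This proves the blow-up alternative.

\step{3}{strong data} Differentiating in time leads to the problem
\begin{equation}\label{diff}
\begin{gathered}
(\dot y,\dot v)\in X_T\text{ solves \eqref{LP} with data }(F_1,\sa_t,\sh_t)\text{ and initial values }(y_1,y_2,v_1,v_2),\\
p=p_0+\int_0^t(\dot y+\ell_t)\,ds,\qquad\alpha=1-2kp,\qquad F_1=6kp_tp_{tt}-\alpha\ell_{ttt}+c^2\ell_t+b\ell_{tt}.
\end{gathered}
\end{equation}
On a ball of radius $R$, \eqref{sup} gives $\nr{\alpha(t)-\alpha(0)}_\infty\leq C_RT$. The maps from $(\dot y,\dot v)$ to $\alpha\in L^\infty_tL^\infty$ and to $F_1\in L^2_tL^2$ have Lipschitz constants at most $C_RT^{1/2}$. Steps 1 and 2 thus apply to \eqref{diff}. It has a solution, which continues as long as $N[\dot y,\dot v]$, $\nr\alpha_\infty$ and $\nr{1/\alpha}_\infty$ stay bounded.

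The pair $(y_0,v_0)+\int_0^t(\dot y,\dot v)\,ds$ lies in $X_T$; here we use that, for $\beta>0$, the condition $v_2\in L^2$ and $v_0,v_1\in D(A)$ imply $v_1\in D(A^{\gamma/2})$. This pair satisfies the equations \eqref{LP}, \eqref{F0} at $t=0$, and it satisfies their time derivatives. Hence it is the energy solution. On a compact subinterval of $[0,T_{\max})$, $\nr{p_t}_{H^1}$ is bounded, so $\nr{F_1}\leq C(1+N_1)$. Applying \eqref{linest} on short intervals of fixed length bounds $N_1$ there.
\end{proof}

We turn to global solutions and assume $\gamma\leq2$. A closed cavity has a balance law. Let $\zeta=\delta^{-1}A^{-2}1$ and
\begin{equation}\label{J}
J=\int_\Omega(1-2kp)p_t+\rho b\int_{\Gp}v+\rho c^2\bigl[(\kappa p_t-\rho v_t,\zeta)_{pl}-\beta(v,A^\gamma\zeta)\bigr].
\end{equation}
We integrate the Westervelt equation over $\Omega$, using $\int_\Omega\Delta y=-\rho\int_{\Gp}v$, and test the plate equation with $\zeta$. This gives
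\begin{equation}\label{Jt}
J'=\int_\Omega(c^2\ell+b\ell_t)-\rho c^2(\tilde h,\zeta).
\end{equation}
So $J(t)$ is determined by the data, and it is constant in the absence of forcing.

Let $d_n$ be the sum of the norms in \eqref{forc} over the time interval $[n,n+1]$. For a closed cavity we add $\sup_{[n,n+1]}|J|$ to $d_n$. Thus all $d_n$ vanish exactly when there is no forcing and, for a closed cavity, $J(0)=0$.

\begin{Theorem}\label{th:glob}
Let $\gamma\in[0,2]$. There are $\varepsilon,\omega,C>0$, independent of $b\in(0,b_0]$ and $\beta\in[0,b_0]$, with the following property. If admissible data satisfy
\[
N(0)\leq\varepsilon b\qquad\text{and}\qquad
\begin{cases}\sup_nd_n\leq\varepsilon b^2&\text{if }\Gamma_D\neq\emptyset,\\ \sum_nd_n\leq\varepsilon b^2&\text{if }\Gamma_D=\emptyset,\end{cases}
\]
then $T_{\max}=\infty$, $\frac12\leq1-2kp\leq\frac32$, and
\begin{equation}\label{decay}
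E(t)\leq Ce^{-\omega bt}E(0)+\frac Cb\sum_{0\leq n\leq t}e^{-\omega b(t-n)}d_n^2 .
\end{equation}
If all $d_n$ vanish, then $p(t)$ converges exponentially in $L^\infty(\Omega)$ to a constant, which is zero if $\Gamma_D\neq\emptyset$. If moreover the data are strong, with no smallness condition on $N_1(0)$, then
\[
(E[p,v]+E[p_t,v_t])(t)\leq Ce^{-\omega bt}(E[p,v]+E[p_t,v_t])(0).
\]
\end{Theorem}
\begin{proof}
We will choose $\varepsilon\ll\varepsilon_1\ll1$, independently of $b$ and $\beta$. Write $d(t)=d_{\lfloor t\rfloor}$. Consider an interval $[0,T]$ on which
\begin{equation}\label{boot}
E^{1/2}\leq\varepsilon_1b,\qquad4|k|\nr p_\infty\leq1 .
\end{equation}
By \eqref{sup}, both inequalities are strict at $t=0$, and their left sides are continuous.

\step{1}{lower order terms} We claim that
\begin{equation}\label{low}
\nr{p_t}_{H^1}+\nr{p-\bar p}_\infty\lesssim E^{1/2}+d(t).
\end{equation}
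If $\Gamma_D\neq\emptyset$, the bound on $p_t$ is Poincar\'e's inequality for $y_t$. If $\Gamma_D=\emptyset\neq\Gamma_a$, we combine Poincar\'e's inequality with
\[
\int_{\Gamma_a}y_t=\int_{\Gamma_a}\sa-c\Bigl(\int_\Omega\Delta y+\rho\int_{\Gp}v\Bigr).
\]
For a closed cavity, \eqref{J} gives $J=\overline{p_t}\,\bigl(\int_\Omega\alpha+\rho c^2\kappa\delta^{-1}\nr{A^{-1}1}^2\bigr)+O(E^{1/2}+d)$, and the bracket is at least $|\Omega|/2$. This bounds $p_t$ in all cases. It follows that $\nr{\Dn y}_{L^r(\Gamma')}\lesssim E^{1/2}+d$, and Lemma~\ref{le:inf} completes the proof of \eqref{low}.

\step{2}{decay} By \eqref{boot} and \eqref{low}, $\nr{\alpha-\bar\alpha}_\infty+|\bar\alpha'|\lesssim\varepsilon_1b$. So Proposition~\ref{pr:dec} applies. Also
\[
\nr{F_0}\lesssim\varepsilon_1bE^{1/2}+d+\nr{\ell_{tt}}.
\]
The first term contributes $C\varepsilon_1^2bE$ to \eqref{lyap}, and we absorb it by halving $\omega$. The remaining terms on the right of \eqref{lyap} have integral at most $Cb^{-1}d_n^2$ over $[n,n+1]$. Gronwall's inequality gives \eqref{decay} on $[0,T]$.

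\step{3}{continuation} Since $\sum_{n\leq t}e^{-\omega b(t-n)}\lesssim b^{-1}$, \eqref{decay} gives $E^{1/2}\lesssim\varepsilon b$. If $\Gamma_D\neq\emptyset$, Lemma~\ref{le:inf} gives $\nr p_\infty\lesssim\varepsilon b$. If $\Gamma_D=\emptyset$, then \eqref{decay} and \eqref{low} give
\[
\int_0^T|\bar p'|\,dt\lesssim b^{-1}E(0)^{1/2}+b^{-3/2}\sum_nd_n\lesssim\varepsilon ,
\]
and hence $\nr p_\infty\lesssim\varepsilon$. For small $\varepsilon$, both inequalities in \eqref{boot} remain strict, so they hold on $[0,T_{\max})$. By \eqref{low}, $N$ is bounded on bounded intervals, and Theorem~\ref{th:loc} gives $T_{\max}=\infty$. If all $d_n$ vanish, then $\bar p'$ and $\nr{p-\bar p}_\infty$ decay exponentially, and so does $\nr p_\infty$ when $\Gamma_D\neq\emptyset$.

\step{4}{strong data} Let all $d_n$ vanish and put $\tilde E=E[p,v]+E[p_t,v_t]$. The Westervelt equation and \eqref{low} give $\nr{p_{tt}}_{H^1}\lesssim\tilde E^{1/2}$. Hence $\nr{F_0}+\nr{F_1}\lesssim\varepsilon_1b\tilde E^{1/2}$. We apply Proposition~\ref{pr:dec} to $(p,v)$ and to $(p_t,v_t)$, add the results, and absorb the right side.
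\end{proof}

\begin{Remark}[$\gamma>2$]
Let $\gamma>2$, $\beta>0$ and $v_0\in D(A^{\gamma/2})$. Adding $\frac{\rho\beta}{2\kappa}\nr{A^{\gamma/2}v}^2$ to $\Phi_3$ cancels the only term for which Proposition~\ref{pr:dec} uses $\gamma\leq2$. We obtain \eqref{lyap} with $\cL\approx E+b\beta\nr{A^{\gamma/2}v}^2$ and with $\omega bE$ in place of $\omega b\cL$. If $\Gamma_D\neq\emptyset$, the proof above then gives a global solution with $E\in L^1\cap L^\infty(0,\infty)$, provided that $N(0)+\sqrt{b\beta}\,\nr{A^{\gamma/2}v_0}\leq\varepsilon b$ and $\sum_nd_n^2\leq\varepsilon^2b^3$.
\end{Remark}

\section{Vanishing Damping}\label{s:inv}
By the \emph{size} of a strong solution we mean $\operatorname{ess\,sup}_t(N+N_1+\nr{1/\alpha}_\infty)+\nr{y_{ttt}}_{L^2_tL^2}$. By \eqref{inf}, the size and the forcing control $\nr{p_t}_\infty$.

\begin{Theorem}\label{th:inv}
Let $\gamma\in[0,2]$ and $b,\beta\in[0,b_0]$.
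\begin{enumerate}
\item[(i)] Let the data be strong. Let $R$ bound $N(0)$, $N_1(0)$, $\nr{(1-2kp_0)^{-1}}_\infty$, and the norms on $[0,1]$ of the forcing in the definition of strong data. Then \eqref{sys} has a unique strong solution on $[0,T_*]$, of size at most $R_*$. Here $T_*>0$ and $R_*$ depend on $R$, but not on $b$ or $\beta$.
\item[(ii)] Let $(p,v)$ and $(p^*,v^*)$ be strong solutions on $[0,T]$ with the same forcing and with parameters $(b,\beta)$ and $(b^*,\beta^*)$. Then $\hat N=N[p-p^*,v-v^*]$ satisfies
\[
\sup_{[0,T]}\hat N\leq C\bigl(\hat N(0)+|b-b^*|^{1/2}+|\beta-\beta^*|^{1/2}\bigr),
\]
where $C$ depends on $T$, the forcing and the two sizes.
\item[(iii)] Let $(p^*,v^*)$ be a strong solution on any interval $[0,T]$, with $b^*=0$. For all small $b>0$, the energy solution $(p,v)$ with the same data and the same $\beta$ exists on $[0,T]$, and $\sup_{[0,T]}\hat N=o(\sqrt b)$ as $b\to0$.
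\end{enumerate}
\end{Theorem}
Since $p_2$ depends on $b$, data that are strong for $b=0$ need not be strong for $b>0$. Part (iii) does not require this.

\begin{proof}
\step{1}{uniform bounds for $b>0$} Fix $\Theta=\Theta(R)$ with $2/\Theta\leq\alpha(0)\leq\Theta/2$. We apply Proposition~\ref{pr:unif} to the solution of \eqref{diff}, with $F^\sharp=F_1$ and $F^\flat=0$. Note that $H(0)\leq C(R)$.

Suppose that $\Theta^{-1}\leq\alpha\leq\Theta$ and $H\leq H_*$ on $[0,t]$, where $t\leq1$, and write $C_*$ for constants depending on $R$ and $H_*$. By \eqref{sup}, $\nr{p_t}_\infty\leq C_*$. The equation gives $\nr{p_{ttt}}\leq C_*(1+b\nr{\Delta\dot y_t})$. Since
\[
F_{1,t}=6k(p_{tt}^2+p_tp_{ttt})+2kp_t\ell_{ttt}-\alpha\ell_{tttt}+c^2\ell_{tt}+b\ell_{ttt}
\]
and $\nr{p_{tt}^2}\lesssim\nr{p_{tt}}_{H^1}^2$, we have $\nr{F_{1,t}}\leq C_*(1+b\nr{\Delta\dot y_t}+\nr{\ell_{tttt}})$. By Young's inequality,
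\[
H(t)+\frac b{4\Theta}\int_0^t\nr{\Delta\dot y_t}^2\,ds\leq C(R)+C_*\sqrt t,\qquad\nr{\alpha(t)-\alpha(0)}_\infty\leq C_*t,
\]
where $C(R)$ does not depend on $H_*$. Choose $H_*=C(R)+2$ and then $T_*\leq1$ with $C_*\sqrt{T_*}\leq1/(2\Theta)$. The assumed bounds then persist. Hence the solution of \eqref{diff} exists on $[0,T_*]$, with $N_1$, $\nr{1/\alpha}_\infty$ and $\nr{y_{ttt}}_{L^2_tL^2}$ bounded in terms of $R$. Finally, $N(t)\leq N(0)+\int_0^tN_1\,ds$.

\step{2}{existence for $b=0$} Let the data be strong for $b=0$. Solve \eqref{diff} with $b=1/n$, keeping the initial values $(y_1,y_2,v_1,v_2)$ computed for $b=0$. Step 1 used only \eqref{diff}, so it applies. Integration in time gives pairs $(p^n,v^n)$ of size at most $R_*$ on $[0,T_*]$. They solve \eqref{sys} with $b=1/n$ and with the additional source $-n^{-1}\Delta p_1$ in the first equation.

Both $p^n$ and $p^n_t$ are uniformly Lipschitz in time with values in $H^1(\Omega)$. Along a subsequence they therefore converge in $C_tL^4$, while all the bounded quantities converge weakly or weakly-$*$. This suffices to pass to the limit in $p^np^n_{tt}$ and $(p^n_t)^2$, and all other terms are linear. The limit is a strong solution for $b=0$. Its uniqueness follows from (ii).

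\step{3}{proof of (ii)} The difference $(\hat y,\hat v)$ solves \eqref{LP} with $\alpha=1-2kp$, $\sa=0$, $\sh=(\beta^*-\beta)A^\gamma v^*_t$ and
\[
F^\sharp=2k(p_t+p^*_t)\hat y_t+2k\hat yp^*_{tt},\qquad F^\flat=(b-b^*)\Delta p^*_t .
\]
Here $\sh$ lies only in $L^\infty_tD(A)^\star$. But $\hat v_t\in L^\infty_tD(A)$, so the proof of \eqref{id} is unchanged, and $|(\sh,\hat v_t)|\leq C|\beta-\beta^*|$. Since $\Delta p^*_t$ and $\Delta\hat y_t$ are bounded in $L^2$, the term containing $F^\flat$ in Proposition~\ref{pr:unif} is at most $C|b-b^*|$. By \eqref{sup} and the equation,
\[
\nr{F^\sharp}\leq C\hat N,\qquad\nr{F^\sharp_t}\leq C(1+\nr{p^*_{ttt}})\hat N+C\nr{\hat y_{tt}},\qquad\nr{\hat y_{tt}}\leq C(\hat N+b\nr{\Delta\hat y_t}+|b-b^*|).
\]
Hence $H'\leq C(1+\nr{p^*_{ttt}})H+C(|b-b^*|+|\beta-\beta^*|)$, and Gronwall's inequality gives (ii).

\step{4}{proof of (iii)} Constants may now depend on $(p^*,v^*)$ and $T$. Let $b$ be small, and consider a subinterval $[0,t]$ of $[0,T]$ on which $(p,v)$ exists and $\hat N\leq\sqrt b$. By \eqref{sup}, $1-2kp$ is bounded away from zero there.

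Given $\eta>0$, choose $g\in C_c^\infty((0,T);L^2(\Omega))$ with $\nr{\Delta p^*_t-g}_{L^2_tL^2}\leq\eta$. The difference solves \eqref{LP} with the coefficient $1-2kp^*$, with $\sa=0$ and $\sh=0$, and with
\[
F^\sharp=4kp^*_t\hat y_t+2k\hat yp^*_{tt}+bg,\qquad F^\flat=b(\Delta p^*_t-g)+Q,\qquad Q=2k(\hat y\hat y_{tt}+\hat y_t^2).
\]
The equation in Step 3 gives $\nr{\hat y_{tt}}\leq C(\hat N+b\nr{\Delta\hat y_t}+b)$. Consequently,
\[
\nr Q\leq C\bigl(\sqrt b\,\hat N+b^{3/2}\nr{\Delta\hat y_t}\bigr),\qquad
\nr{F^\sharp_t}\leq C(1+\nr{p^*_{ttt}})\hat N+Cb\bigl(\nr{\Delta\hat y_t}+1+\nr{g_t}\bigr).
\]
For small $b$, Young's inequality lets us absorb all terms containing $\nr{\Delta\hat y_t}$ in Proposition~\ref{pr:unif}. This leaves
\[
H'\leq C(1+\nr{p^*_{ttt}})H+Cb\nr{\Delta p^*_t-g}^2+Cb^2(1+\nr{g_t}^2),\qquad H(0)=0 .
\]
Thus $\hat N^2\leq Cb\eta^2+C_\eta b^2$, with $C$ independent of $\eta$. Choosing first $\eta$ and then $b$ small gives $\hat N^2\leq b/2$. By continuity and Theorem~\ref{th:loc}, the solution exists on $[0,T]$ and obeys this bound there. Since $\eta$ was arbitrary, $\sup\hat N=o(\sqrt b)$.
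\end{proof}

\section{Necessity of the Assumptions}\label{s:nec}
Throughout this section there is no forcing. The first result shows that the threshold in Theorem~\ref{th:glob} must tend to zero with $b$, and that Theorem~\ref{th:inv}(i) has no analogue at the energy level.

\begin{Proposition}\label{pr:ill}
Let $k\neq0$ and $\varepsilon,T>0$. There are admissible data $p_0,p_1\in C_c^\infty(\Omega)$, $v_0=v_1=0$, with $N(0)\leq\varepsilon$, and with $J=0$ if the cavity is closed, such that the following holds. There is no sequence $b_j\to0$ along which the energy solutions exist on $[0,T]$ with $\sup_{[0,T]}N$ bounded.
\end{Proposition}
\begin{proof}
Changing the signs of $p$ and $v$, we may assume $k>0$. After a translation, the closure of a ball $B$ with centre $x_c=(R,0,0)$ and radius $R$ lies in $\Omega$.

\step{1}{a steepening plane wave} Fix $\chi\in C_c^\infty((1,2))$ with $0\leq\chi\leq\max\chi=1$. For large $n$, put
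\[
\psi(\xi)=n^{1/3}\chi\bigl(n^{-1}\log(1/\xi)\bigr)\ \text{ for }\xi>0,\qquad\psi(\xi)=0\ \text{ for }\xi\leq0,\qquad\varphi(\xi)=-\int_0^\xi\psi .
\]
Let $s(q)=c(1-2kq)^{-1/2}$, and define $q(t,x_1)\leq0$ by $q(t,\xi+ts(\varphi(\xi)))=\varphi(\xi)$. Then $q_t+s(q)q_{x_1}=0$, and hence $(q-kq^2)_{tt}=c^2\Delta q$. The function $q$ is smooth for $t<T_0:=1/\max(s'(\varphi)\psi)$. As $t\uparrow T_0$, $|q_{x_1}|\to\infty$ along the characteristic from a maximum point $\xi_*\in(e^{-2n},e^{-n})$, which ends at $x_*=\xi_*+T_0s(\varphi(\xi_*))$.

The map $\xi\mapsto\xi+T_0s(\varphi(\xi))$ is nondecreasing and equals $\xi+cT_0$ for $\xi\leq e^{-2n}$. Hence $x_*>cT_0$. Since $\nr\varphi_{L^\infty}\leq n^{1/3}e^{-n}$ and $\max\psi=n^{1/3}$, both $T_0$ and $x_*$ tend to zero as $n\to\infty$.

\step{2}{the data} The section of $B$ at $x_1=\xi$ has area at most $2\pi R\xi$, and $\int\psi'(\xi)^2\xi\,d\xi\lesssim n^{-1/3}$. Therefore $q(0)=\varphi$ and $q_t(0)=s(\varphi)\psi$ tend to zero in $H^2(B)$ and $H^1(B)$, respectively. A fixed extension operator, bounded on all $H^m$, and a fixed cutoff give $p_0,p_1\in C_c^\infty(\Omega)$ that agree with these functions on $B$ and satisfy $N(0)\to0$. For a closed cavity, we arrange $J=0$ by adding to $p_1$ a small multiple of a bump function supported outside $\overline B$. Fix $n$ so large that the data are admissible, $N(0)\leq\varepsilon$, $T_0<T$ and $x_*<R$.

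Choose $c_1>c$ with $c_1T_0<x_*$, and let $B_t=\{|x-x_c|<R-c_1t\}$. Then $(x_*,0,0)\in B_{T_0}$.

\step{3}{contradiction} Suppose that a sequence $b_j$ as in the statement exists. By interior elliptic regularity, a subsequence of the solutions converges uniformly on $[0,T]\times\overline B$ to a continuous function $p\in L^\infty_tH^2(B)\cap W^{1,\infty}_tH^1(B)$. This limit satisfies
\[
p(0)=p_0,\qquad(p-kp^2)_t=(1-2kp_0)p_1+c^2\Delta\int_0^tp\,ds\quad\text{in }B.
\]
We compare $p$ and $q$ by the relative energy method \cite{Da}. For $t<T_0$, put $u=p-q$, $U=\int_0^tu\,ds$ and $\alpha^*=1-2kq\geq1$. Then $(\alpha^*u-ku^2)_t=c^2\Delta U$ in $B$. Multiplying by $u=U_t$ gives
\[
\partial_t\mathfrak e-c^2\operatorname{div}(u\nabla U)=-\tfrac12\alpha^*_tu^2,\qquad\mathfrak e=\tfrac12\bigl(\alpha^*-\tfrac43ku\bigr)u^2+\tfrac12c^2|\nabla U|^2 .
\]
Suppose that $u=0$ on $B_t$ for all $t\leq t_0$, where $t_0<T_0$; this is true for $t_0=0$. By continuity, $\alpha^*-\frac43ku\geq c^2/c_1^2$ on $B_t$ for a short further time. During this time $c^2|u||\nabla U|\leq c_1\mathfrak e$, so $\frac d{dt}\int_{B_t}\mathfrak e\leq C\int_{B_t}\mathfrak e$, and $u$ still vanishes on $B_t$.

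Hence $p=q$ on $B_t$ for all $t<T_0$. So $q(t)$ is bounded in $H^2$ of a fixed cube around $(x_*,0,0)$. Since $q$ depends on only one space variable, $q_{x_1}$ is bounded on this cube. This contradicts Step 1.
\end{proof}

The remaining hypotheses of Theorem~\ref{th:glob} are also needed.
\begin{Proposition}\label{pr:nec}
Let $b>0$.
\begin{enumerate}
\item[(i)] If $k\neq0$, there are data in $C_c^\infty(\Omega)$ with $T_{\max}<\infty$.
\item[(ii)] If the cavity is closed, $\gamma\leq2$ and $J\neq0$, there is no global solution with $\sup_tN<\infty$.
\item[(iii)] Let $k=0$ and $\Gamma_D\neq\emptyset$. If $\gamma>2$ and $\beta>0$, no estimate $E(t)\leq Ce^{-\sigma t}E(0)$ with $\sigma>0$ holds for all solutions. If $\beta=0$ and $\Gamma_a=\emptyset$, such an estimate with $C$ independent of $b$ forces $\sigma=O(b)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) We may assume $k>0$. Let $\phi=\chi^4$ with $0\neq\chi\in C_c^\infty(\Omega)$, and take $p_0=0$, $p_1=\lambda\phi$ with $\lambda>0$, and $v_0=v_1=0$. Testing with $\phi$ and integrating twice in time gives
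\[
\int_\Omega(p-kp^2)\phi=\lambda t\nr\phi^2+\int_0^t\bigl(c^2(t-s)+b\bigr)(p,\Delta\phi)\,ds .
\]
Put $Z=\int_\Omega p^2\phi$. Since $|\Delta\phi|\leq C\phi^{1/2}$, we obtain $\frac k2Z+\lambda t\nr\phi^2\leq C+C\int_0^tZ^{1/2}\,ds$ for $t<\min(1,T_{\max})$, with $C$ independent of $\lambda$. Gronwall's inequality bounds $Z$, and then $\lambda t\leq C$. So $T_{\max}\leq C/\lambda$ for large $\lambda$.

(ii) By \eqref{Jt}, $J$ is constant. With $f=\rho b-\rho c^2\beta A^\gamma\zeta\in L^2(\Gp)$, integration of \eqref{J} gives
\[
Jt=\Bigl[\int_\Omega(p-kp^2)+\rho c^2(\kappa p-\rho v,\zeta)_{pl}\Bigr]_0^t+\int_0^t(v,f)\,ds .
\]
If $N$ is bounded, the bracket is bounded. So is the last integral, as we see by testing the plate equation with $\delta^{-1}A^{-2}f$. Hence $J=0$.

(iii) By \eqref{id}, $\mathcal E=\mathcal K+\frac{c^2}2\nr{\Delta p}^2\approx E$ is nonincreasing. Let $\gamma>2$, and let $(\mu_i,\psi_i)$ be normalized eigenpairs of $A$. Take $v_0=\psi_i/\mu_i$, $p_1=0$, $v_1=0$, and $p_0\in H^1_D$ with $p_0-\Delta p_0=0$ and $\Dn p_0=-\rho v_0$ on $\Gamma'$. Then $E(0)\to1$ as $i\to\infty$, and \eqref{id} gives $\beta\int_0^\infty\nr{A^{\gamma/2}v_t}^2\,dt\leq C$. Hence
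\[
\mu_i|(v(t)-v_0,\psi_i)|\leq C\mu_i^{1-\gamma/2}\sqrt{t/\beta}\to0,
\]
and $\liminf_{i\to\infty}E(t)\geq1$ for each $t$.

Finally, let $\beta=0$ and $\Gamma_a=\emptyset$. Take $p_0=0$, $v_0=v_1=0$ and $0\neq p_1\in C_c^\infty(\Omega)$. These data are strong and $\mathcal E[p_t,v_t]$ is nonincreasing, so $\nr{\Delta p_t}\leq C$ uniformly in $b$. Since $\mathcal E'=-b\nr{\Delta p_t}^2$, we have $\mathcal E(t)\geq\mathcal E(0)-Cbt$. This forces $\sigma=O(b)$.
\end{proof}

\begin{Remark}
In a closed cavity, take $p_0=0$, $v_0=v_1=0$ and an arbitrarily small $p_1\in C_c^\infty(\Omega)$ with nonzero mean. These data satisfy all the compatibility conditions of \cite{KT}, but $J\neq0$. By (ii), the global part of \cite[Theorem~4.4]{KT} needs an additional condition when $\Gamma_a=\Gamma_D=\emptyset$.
\end{Remark}

\section{Outlook}\label{s:out}
The largest smallness threshold for which the conclusions of Theorem~\ref{th:glob} hold is at least $\varepsilon b$, and for $k\neq0$ it tends to zero with $b$. Its exact order remains open and may depend on resonances of the cavity. Our global results do not cover the case $\gamma>2$, $\beta>0$, $\Gamma_D=\emptyset$. It would also be of interest to find geometric conditions on $\Gamma_a$ under which small strong solutions are global for $b=0$.

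\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{le:inf}]
Let $s_0=\nr u_{L^\infty(\Gamma_D)}$, with $s_0=0$ if $\Gamma_D=\emptyset$, and let $G=\nr{u-\Delta u}+\nr{\Dn u}_{L^r(\Gamma')}$. For $s\geq s_0$, the function $\phi=(u-s)_+$ lies in $H^1_D$. Let $\mu(s)$ be the volume of $\{u>s\}$ plus the surface measure of $\{\tr u>s\}$. We use \eqref{green}, H\"older's inequality, and the embeddings of $H^1(\Omega)$ into $L^6(\Omega)$ and $L^4(\partial\Omega)$:
\[
\nr\phi_{H^1}^2\leq(u-\Delta u,\phi)+\int_{\Gamma'}\Dn u\,\phi\,dS\lesssim G\,\mu(s)^\tau\nr\phi_{H^1},\qquad\tau=\min\Bigl\{\frac13,\frac34-\frac1r\Bigr\}>\frac14 .
\]
Therefore
\[
\mu(s')\leq CG^4(s'-s)^{-4}\mu(s)^{4\tau}\qquad\text{for all }s'>s\geq s_0 .
\]
By \cite[Lemme 4.1]{St}, a nonnegative nonincreasing function that satisfies this inequality with $4\tau>1$ vanishes at $s_0+C'G\mu(s_0)^{\tau-1/4}$. Applying this to $u$ and $-u$ proves \eqref{inf}.

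Now let $u\in H^1_D$. Put $\phi=u$ if $\Gamma_D\neq\emptyset$, and $\phi=u-\bar u$ otherwise. By \eqref{green} and Poincar\'e's inequality, $\nr\phi_{H^1}\lesssim\nr{\Delta u}+\nr{\Dn u}_{L^2(\Gamma')}$. The remaining assertions follow by applying \eqref{inf} to $\phi$.
\end{proof}

\end{document}
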